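\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,footskip=1.5em]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{A simpler proof of the lower bound for Folkman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05D10; Secondary 05D40}

\begin{abstract}
Let $F(k)$ be the least $n$ such that every two-colouring of $\{1,\dots,n\}$ has a colour class containing all the nonempty subset sums of some $k$-element set. In 2017, Balogh, Eberhard, Narayanan, Treglown and Wagner proved that $F(k)\ge 2^{2^{k-1}/k}$ for $k\ge 2$. We simplify their proof by pairing each subset with its complement, which removes all considerations of divisibility. Separately, we observe that their colouring yields the square of their bound once $k\ge 10$.
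\end{abstract}
\maketitle

\section{Introduction}
By a classical theorem of Schur, one cannot split $\N$ into finitely many classes without putting some $x$, $y$ and $x+y$ in the same class. Folkman's theorem, also due to Rado and to Sanders (see~\cite{grs}), extends this from two summands to any fixed number. To make this precise, let $[n]=\{1,\dots,n\}$, write $\sigma(B)$ for the sum of the elements of a finite set $B$, with $\sigma(\varnothing)=0$, and put
\[
S(A)=\{\sigma(B):\varnothing\ne B\subset A\}.
\]
The two-colour case of the theorem says that if $n$ is large enough in terms of $k$, then in every two-colouring of $[n]$, one of the classes contains $S(A)$ for some $k$-set $A$. The least such $n$ is denoted by $F(k)$.

Erd\H{o}s and Spencer~\cite{es} used a uniformly random colouring to show that $F(k)\ge 2^{ck^2/\log k}$ for some constant $c>0$. Balogh, Eberhard, Narayanan, Treglown and Wagner~\cite{bentw} later obtained the doubly exponential bound $2^{2^{k-1}/k}$, and theirs is the only proof of this bound known to us.

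Let us recall how that proof goes. It uses a random colouring in which $x$ and $2x$ always receive opposite colours, so that $S(A)$ can be monochromatic only if the subset sums of $A$ are distinct. The main task is then to find $2^{k-1}$ independently coloured elements of $S(A)$. For this, the authors partition $[n]$ into geometric progressions, extract the largest power of two dividing every element of $A$, count the sums that are not divisible by the next power, and select a representative from each progression that meets $S(A)$. A first moment calculation finishes the proof for $k\ge4$, and smaller $k$ are treated separately.

We keep the colouring of~\cite{bentw} (described differently), the observation about distinct sums, and the union bound. Our contribution is to replace the whole of the main step by a single remark: \emph{the sums exceeding half the total will do}. They are coloured independently because none is as large as twice another, and there are $2^{k-1}$ of them by the familiar symmetry between a set and its complement. The resulting argument uses no arithmetic property of the integers and treats all $k\ge2$ at once.

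\begin{theorem}[\cite{bentw}]\label{mainthm}
For every integer $k\ge2$,
\begin{equation}\label{bound}
F(k)>2^{2^{k-1}/k}.
\end{equation}
\end{theorem}

The bound is stated in~\cite{bentw} with a weak inequality and for all $k\in\N$. The value $k=1$ has to be excluded there too, since $F(1)=1$.

Section~\ref{pf} contains the entire proof of Theorem~\ref{mainthm}. In Section~\ref{conc}, we record two extensions.

\section{Proof of the main result}\label{pf}
\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $n=\lfloor 2^{2^{k-1}/k}\rfloor$. Write each $x\in[n]$ as $2^jy$, where $j$ is an integer and $1\le y<2$, and give it the colour $(-1)^j\varepsilon_y$, where the $\varepsilon_y$ are independent, uniformly random signs. Then $x$ and $2x$ always have opposite colours, while the numbers in any interval $(s/2,s]$ have different values of $y$, and hence independent colours.

Consider a $k$-set $A$ with $S(A)\subset[n]$, and let $s=\sigma(A)$. If two different subsets $B,C\subset A$ have the same sum, then $\sigma(B\triangle C)=2\sigma(B\setminus C)>0$, so $S(A)$ is never monochromatic. Otherwise, the subset sums are distinct, and as $\sigma(B)+\sigma(A\setminus B)=s$, one set from each complementary pair has its sum in $(s/2,s]$. Thus $S(A)$ has $2^{k-1}$ independently coloured elements, and is monochromatic with probability at most $2\cdot2^{-2^{k-1}}\le 2/n^k$.

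There are at most $\binom nk<n^k/2$ choices for $A$, so with positive probability none of the sets $S(A)$ is monochromatic. Hence $F(k)\ge n+1$.
\end{proof}

\section{Conclusion}\label{conc}
We end with two observations, neither of which is needed for Theorem~\ref{mainthm}. First, the proof above uses only that $[n]$ consists of $n$ positive real numbers. It therefore shows, word for word, that for $k\ge2$, any set of at most $2^{2^{k-1}/k}$ positive reals has a two-colouring in which neither class contains $S(A)$ for any $k$-set $A$.

Second, the proof discards half of the subset sums. At the cost of a little linear algebra, one can make use of the other half, and this squares the bound~\eqref{bound}.

\begin{proposition}
For every integer $k\ge10$, we have $F(k)>2^{2^k/k}$.
\end{proposition}

\begin{proof}
Let $N=2^{2^k/k}$ and $n=\lfloor N\rfloor$, and colour $[n]$ as in Section~\ref{pf}. Again, we need only consider $k$-sets $A$ with distinct subset sums and $S(A)\subset[n]$. List such a set in increasing order as a vector $a\in[n]^k$. A \emph{relation} of $A$ is a vector $u-2^jv$ orthogonal to $a$, where $u,v\in\{0,1\}^k$ are nonzero and $j\ge1$ is an integer. Here $2^j\le n$, so $j\le 2^k$, and at most $8^k$ vectors can ever occur as relations.

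Let $t$ be the rank over $\Q$ of the relations of $A$. As $a\ne0$, we have $t\le k-1$. Reduction modulo $2$ does not increase rank and sends $u-2^jv$ to $u$, so at most $2^t-1$ vectors $u$ arise in these relations. Deleting the corresponding sums $u\cdot a$ from $S(A)$ leaves at least $2^k-2^t$ numbers, no two of which have a power of two as their ratio. These are coloured independently, so
\[
\mathbb{P}(S(A)\text{ is monochromatic})\le 2^{1-2^k+2^t}=2^{1+2^t}N^{-k}.
\]

At most $N^k/k!$ sets $A$ have $t=0$. For $1\le t\le k-1$, at most $8^{kt}N^{k-t}$ sets have rank $t$: once $t$ linearly independent relations are chosen, some fixed $k-t$ coordinates of $a$ determine the rest. In this range,
\[
\frac{2^t}{t}\le\frac{2^{k-1}}{k-1}\le\frac23\cdot\frac{2^k}{k},
\]
so $2^{2^t}\le N^{2t/3}$. Also, $8^kN^{-1/3}\le1/4$, because $2^k\ge3k(3k+2)$ for $k\ge10$. The probability that some $S(A)$ is monochromatic is therefore at most
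\[
\frac{4}{k!}+2\sum_{t=1}^{k-1}\bigl(8^kN^{-1/3}\bigr)^t\le\frac{4}{k!}+\frac23<1.\qedhere
\]
\end{proof}

A vast gap remains between these estimates and the tower-type upper bound of Taylor~\cite{taylor}.

\end{document}
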